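\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\calV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The inhomogeneous Khintchine Theorem\\ in every codimension greater than one}
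\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen, Hauke-Treuer and Ram\'irez have shown that the inhomogeneous Khintchine Theorem needs no monotonicity in dimension two. We replace their single shift by an arbitrary bounded set of shifts in $\RR^m$, and prove that monotonicity is unnecessary whenever this set has upper box dimension less than $m-1$. We also count the solutions asymptotically. The bound $m-1$ is sharp, and neither Hausdorff nor lower box dimension can take the place of upper box dimension. At the critical dimension, the zero-one dichotomy still holds for curved hypersurfaces. The proof removes overlaps by an entropy argument for a random walk on the denominators.
\end{abstract}

\tableofcontents

\section{Introduction and Statement of Results}

Inhomogeneous Diophantine approximation asks how closely the multiples $q\alpha$ of a point of $\TT^m=\RR^m/\ZZ^m$ approach a given point $\gamma$. Here we ask how closely they approach a given set $\Gamma$. Our aim is a Khintchine-type theorem valid for every approximating function, with $\Gamma$ as large as possible.

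Write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the corresponding distance to $\ZZ^m$, and $\lambda$ for Lebesgue measure on a torus. For a nonempty bounded set $\Gamma\subseteq\RR^m$ and $\delta\geq0$, put
\[
\Gamma(\delta)=\{x\in\TT^m:\|x-\gamma\|<\delta\text{ for some }\gamma\in\Gamma\},
\qquad V_\Gamma(\delta)=\lambda(\Gamma(\delta)).
\]
Given $\psi:\NN\to[0,\infty)$, let
\[
W^\Gamma(\psi)=\{\alpha\in\TT^m: q\alpha\in\Gamma(\psi(q))\text{ for infinitely many }q\in\NN\}.
\]

\begin{theorem}\label{thm:main}
Let $m\geq2$, and let $\Gamma\subseteq\RR^m$ be a nonempty bounded set of upper box dimension less than $m-1$. Then for every $\psi:\NN\to[0,\infty)$,
\begin{equation}\label{eq:dichotomy}
\lambda(W^\Gamma(\psi))=
\begin{cases}
0&\text{if }\sum_{q=1}^\infty V_\Gamma(\psi(q))<\infty,\\[1ex]
1&\text{if }\sum_{q=1}^\infty V_\Gamma(\psi(q))=\infty.
\end{cases}
\end{equation}
In the divergence case, put $\Psi(Q)=\sum_{q\leq Q}V_\Gamma(\psi(q))$. There is $\kappa=\kappa(\Gamma)>0$ such that for almost every $\alpha$, as $Q\to\infty$,
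\[
\#\{q\leq Q:q\alpha\in\Gamma(\psi(q))\}=\Psi(Q)+O\bigl(\Psi(Q)e^{-(\log\Psi(Q))^\kappa}\bigr).
\]
\end{theorem}

For $m=2$ and $\Gamma=\{\gamma\}$, the dichotomy \eqref{eq:dichotomy} is the main theorem of Allen, Hauke-Treuer and Ram\'irez~\cite[Theorem~1.1]{AHR}. Theorem~\ref{thm:main} allows any planar set of upper box dimension less than one in place of the point. For instance, if $\Gamma$ is a copy of the middle-thirds Cantor set, placed anywhere in the plane, then the deciding series is $\sum\psi(q)^{2-\log2/\log3}$.

For a single shift and monotonic $\psi$, the dichotomy goes back to Khintchine~\cite[1926]{Khintchine}, Sz\"usz~\cite[1958]{Szusz} and Schmidt~\cite[1964]{Schmidt}. In dimension one monotonicity is essential, as Duffin and Schaeffer~\cite[1941]{DS} showed for $\gamma=0$ and Ram\'irez~\cite[2017]{Ramirez} for every $\gamma$. (A recent preprint~\cite{OpenAI} shows that divergence of $\sum\varphi(q)\psi(q)/q$ suffices there.) Gallagher~\cite[1965]{Gallagher} removed monotonicity for $m\geq2$ and $\gamma=0$, and the case of general $\gamma$ with $m\geq3$ is in Ennola~\cite[1967]{Ennola}. For $m=2$, Kim~\cite[2026]{Kim} treated polynomially decaying $\psi$ shortly before the full result of~\cite{AHR}. Since then, monotonicity has also been removed for the hyperbolic targets of multiplicative approximation, by Hauke-Treuer and Ram\'irez~\cite[2026]{HRmult} and, with a fixed shift, by Tan and Zhou~\cite[2026]{TZ}.

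Among single shifts, dimension two looks like the borderline case. Theorem~\ref{thm:main} shows that the relevant quantity is the codimension of the set of shifts, and that its critical value is one. Codimension greater than two is accessible by the classical second moment argument, and a point in the plane has codimension exactly two. We know of no earlier result for general sets of codimension in $(1,2]$.

\subsubsection*{General targets and linear forms}

Theorem~\ref{thm:main} is a case of a result with no geometric hypothesis. For $a\in\NN$, let $G_a=(a^{-1}\ZZ/\ZZ)^m$. The \emph{grid density} of a set $A\subseteq\TT^m$ is
\[
\omega_A(a)=\sup_{x\in\TT^m}\frac{\#(A\cap(x+G_a))}{a^m}.
\]

\begin{theorem}\label{thm:general}
Let $m,n\in\NN$, $c>1$ and $C\geq1$. For each $\bq\in\ZZ^n\setminus\{0\}$, let $A_\bq\subseteq\TT^m$ be a Borel set. Suppose that every $A=A_\bq$ satisfies
\begin{equation}\label{eq:A}
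\omega_A(a)\leq C\bigl(\lambda(A)+a^{-c}\bigr)\qquad(a\in\NN).\tag{A}
\end{equation}
Then the set of $\alpha\in\TT^{n\times m}$ with $\bq\alpha\in A_\bq$ for infinitely many $\bq$ has measure $0$ if $\sum\lambda(A_\bq)$ converges, and measure $1$ if it diverges.

Suppose that the series diverges and that every $A=A_\bq$ also satisfies
\begin{equation}\label{eq:B}
\omega_A(a)^{1/m}\leq\lambda(A)^{1/m}+Ca^{-c/m}\qquad(a\in\NN).\tag{B}
\end{equation}
Put $\Psi(Q)=\sum_{0<|\bq|\leq Q}\lambda(A_\bq)$. There is $\kappa=\kappa(c)>0$ such that for almost every $\alpha$, as $Q\to\infty$,
\[
\#\{\bq:0<|\bq|\leq Q,\ \bq\alpha\in A_\bq\}=\Psi(Q)+O\bigl(\Psi(Q)e^{-(\log\Psi(Q))^\kappa}\bigr).
\]
\end{theorem}

Condition \eqref{eq:B} implies \eqref{eq:A} with a larger constant. By Lemma~\ref{lem:nbhd} below, it holds for all the sets $\Gamma(\delta)$ as soon as $V_\Gamma(\delta)\leq C^m\delta^c$ for all $\delta>0$. Thus Theorem~\ref{thm:main} extends to systems of linear forms with multivariate $\psi$, and $\Gamma$ may vary freely with $\bq$ subject to this bound. Even moving points $\Gamma_q=\{\gamma_q\}$ in the plane go beyond~\cite{AHR}: they give the case $(n,m)=(1,2)$ of \cite[Conjecture~2]{AR}, discussed also in~\cite{HR}.

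\subsubsection*{The critical dimension}

Suppose that $\Gamma$ is a piece of a hyperplane $\xi\cdot x=\gamma$ with $\xi\in\ZZ^m\setminus\{0\}$. Then $V_\Gamma(\delta)\asymp\delta$ for small $\delta$, and the one-dimensional examples of~\cite{DS,Ramirez}, applied to $\xi\cdot\alpha$, violate \eqref{eq:dichotomy}. So dimension $m-1$ cannot be allowed in Theorem~\ref{thm:main}, nor $c=1$ in Theorem~\ref{thm:general}. Much smaller sets can also fail.

\begin{theorem}\label{thm:counter}
There is a countable compact set $\Gamma\subseteq\RR^2$ of lower box dimension zero, with
\[
V_\Gamma(\delta)\ll\delta\exp\bigl(-\tfrac1{16}(\log\log(1/\delta))^2\bigr)\qquad(\delta\to0),
\]
and a function $\psi$ such that $\sum V_\Gamma(\psi(q))=\infty$ and $\lambda(W^\Gamma(\psi))=0$.
\end{theorem}

Hence Theorem~\ref{thm:main} is false for Hausdorff, packing and lower box dimension. Moreover, the power saving in $V_\Gamma(\delta)\ll\delta^c$ cannot be weakened to a saving of any power of $\log(1/\delta)$. The sets $\Gamma\times[0,1]^{m-2}$ show the same for $m>2$.

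For curved sets of dimension $m-1$, on the other hand, Khintchine's one-dimensional series decides the problem for every $\psi$. A smooth hypersurface is of \emph{finite type} if it nowhere has contact of infinite order with a hyperplane. Every connected real-analytic hypersurface that is not contained in a hyperplane has this property.

\begin{theorem}\label{thm:curved}
Let $S\subseteq\RR^m$, $m\geq2$, be a smooth embedded hypersurface of finite type, or let $m=2$ and let $S$ be a line whose slope is irrational and not a Liouville number. Let $\Gamma\subseteq S$ be a compact set of positive surface measure. Then for every $\psi:\NN\to[0,\infty)$, the set $W^\Gamma(\psi)$ has measure $0$ if $\sum\psi(q)$ converges, and measure $1$ if it diverges.
\end{theorem}

\begin{remark*}
We do not claim that the error terms above are optimal. Nor do we decide what happens for bounds on $V_\Gamma$ between a power saving and the saving in Theorem~\ref{thm:counter}.
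\end{remark*}

\subsubsection*{Notation}

The symbols $O$, $\ll$, $\gg$ and $\asymp$ have their usual meanings. Constants in the almost-everywhere counting formulas may depend on $\alpha$ and on the targets. Logarithms are natural. For a pair $q,r\in\NN$ we always write
\[
q'=\frac q{\gcd(q,r)},\qquad r'=\frac r{\gcd(q,r)},\qquad \ell(q,r)=\log(q'r').
\]

\section{Heuristics and a model problem}

This section explains the argument for $n=1$. The proofs do not depend on it. Let $E_q=\{x:qx\in A_q\}$ and $\mu_q=\lambda(A_q)$.

\paragraph*{Overlap estimates.}
Condition \eqref{eq:A} gives
\[
\lambda(E_q\cap E_r)\ll\mu_q\mu_r+\min\{\mu_q(q')^{-c},\mu_r(r')^{-c}\}.
\]
Summed over $r\leq q$, the last term is at most $\mu_q\sum_{a\mid q}a^{1-c}$. For $c>2$ this is $O(\mu_q)$, and the sets are quasi-independent on average. For $c\leq2$ the divisor sum is unbounded, and we must pass to subsets $E_q'\subseteq E_q$.

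\paragraph*{Surgery by matchings.}
Gallagher~\cite{Gallagher} obtains such subsets by keeping primitive fractions only. The shift-reduced fractions of~\cite{Schmidt,CT,Kim,AHR} adapt this to a rational approximation of $\gamma$. In our problem an overlap can come from any two points of $\Gamma$, so there is no single shift to approximate. We therefore choose the subsets combinatorially. At each point $x$, consider the graph whose vertices are the $q$ with $x\in E_q$ and whose edges are the troublesome pairs. Deleting the vertices of a maximal matching destroys every edge. It remains to show that such matchings are small on average.

\paragraph*{A model problem.}
Suppose that all denominators divide a squarefree number $N$. A point of $G_N$ has one coordinate for each prime $p\mid N$, and membership of $E_q$ does not depend on the coordinates with $p\mid q$. Suppose too that the matching is as large as possible: every $(q,x)$ with $x\in E_q$ has a partner $(r,x)$, with $\ell(q,r)$ large. We can then run a random walk. From $(q,x)$, resample the coordinates with $p\mid q$, and move to the partner of the resulting pair.

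After $t$ steps, put $a=\lcm(q_0,\dots,q_t)/q_t$. The coordinates at the primes dividing $a$ were drawn at random, and yet the current point lies in $E_{q_t}$. For any prescribed history of the denominators, this has probability $O(a^{-c})$, provided that $a$ is not too large. So the history has entropy at least about $c\log a$.

On the other hand, since $\zeta(1+\eps)<\infty$, an integer $b$ can be described at a cost of about $(1+\eps)\log b$. Describing both the factors that leave the denominator and those that enter it costs about $2\log a$, which gives the threshold $c=2$ again. But over a much longer stretch of time, the factors that enter are the same as those that leave, apart from the ratio of the two endpoints. They need to be described only once. This lowers the cost to about $\log a$, and the threshold to $c=1$.

\paragraph*{Beyond the model problem.}
The cost of the endpoints is controlled by the same argument at a longer time scale, which leads to a recursion. Sparse matchings are handled by resampling until a matched point appears, and prime powers by using base-$p$ digits as coordinates.

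Encoding a resampling process against a table of random values fixed in advance is a device of Moser and Tardos~\cite{MT}. Comparing the entropy of a walk with its speed is classical for random walks on groups; see~\cite{KV}.

\section{Preliminaries}

Conditions \eqref{eq:A} and \eqref{eq:B} persist when $c$ is decreased, so we assume $1<c\leq2$. Given Borel sets $A_q\subseteq\TT^m$ indexed by positive integers, write
\[
E_q=\{x\in\TT^m:qx\in A_q\},\qquad\mu_q=\lambda(A_q)=\lambda(E_q),\qquad\omega_q=\omega_{A_q}.
\]
The set $E_q$ is invariant under translation by $G_q$.

\subsection{Grid densities}

\begin{lemma}\label{lem:grid}
The set $E_q$ occupies a proportion at most $\omega_q(a)$ of each coset of $G_{aq}$. Moreover, $\lambda(E_q\cap E_r)\leq\mu_q\,\omega_r(q')$.
\end{lemma}

\begin{proof}
Multiplication by $q$ maps a coset of $G_{aq}$ onto a coset of $G_a$, with fibres of equal size. This gives the first claim. In the same way, multiplication by $r$ maps a coset of $G_q$ onto a coset of $G_{q'}$. So $E_r$ occupies a proportion at most $\omega_r(q')$ of each coset of $G_q$, and $E_q$ is a union of such cosets.
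\end{proof}

The scaling inequality in the next proof is a periodic form of a classical one for parallel sets; compare Kneser~\cite{Kneser}.

\begin{lemma}\label{lem:nbhd}
For every nonempty bounded $\Gamma\subseteq\RR^m$, every $\delta\geq0$ and every $a\in\NN$,
\[
\omega_{\Gamma(\delta)}(a)^{1/m}\leq V_\Gamma(\delta)^{1/m}+V_\Gamma(1/a)^{1/m}.
\]
\end{lemma}

\begin{proof}
The open cubes of side $1/a$ centred at the points of $\Gamma(\delta)\cap(x+G_a)$ are disjoint and lie in $\Gamma(\delta+1/a)$. Hence $\omega_{\Gamma(\delta)}(a)\leq V_\Gamma(\delta+1/a)$. It suffices to prove that
\begin{equation}\label{eq:scaling}
V_\Gamma(s\delta)\leq s^mV_\Gamma(\delta)\qquad(s\geq1,\ \delta>0),
\end{equation}
for then $V_\Gamma(\delta)^{1/m}/\delta$ is nonincreasing, and so $V_\Gamma^{1/m}$ is subadditive.

By exhausting a countable dense subset of $\Gamma$, we may assume that $\Gamma$ is finite. Assign each $x\in\RR^m$ to the lexicographically first of its nearest points in $P=\Gamma+\ZZ^m$. Let $U_\gamma$ be the set of points assigned to $\gamma\in P$. If $x\in U_\gamma$ and $y$ lies on the segment from $\gamma$ to $x$, then for all $\tilde\gamma\in P$,
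\[
|y-\tilde\gamma|\geq|x-\tilde\gamma|-|x-y|\geq|x-\gamma|-|x-y|=|y-\gamma|.
\]
Equality requires $\tilde\gamma$ to be a nearest point to $x$, so $y\in U_\gamma$. Thus the contraction by $1/s$ about $\gamma$ maps $\{x\in U_\gamma:|x-\gamma|<s\delta\}$ into $\{x\in U_\gamma:|x-\gamma|<\delta\}$. The partition is $\ZZ^m$-periodic, and summing volumes over $\gamma\in P\cap[0,1)^m$ gives \eqref{eq:scaling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:general}]
The hypothesis gives $V_\Gamma(\delta)\ll\delta^c$ for some $c>1$. By Lemma~\ref{lem:nbhd}, the sets $\Gamma(\psi(q))$ satisfy \eqref{eq:B} and \eqref{eq:A} with a common constant. Apply Theorem~\ref{thm:general} with $n=1$, taking $A_q=\Gamma(\psi(q))$ for $q>0$ and $A_q=\emptyset$ for $q<0$.
\end{proof}

\subsection{Reduction to a key lemma}

For $T\geq1$, call $q$ and $r$ \emph{$T$-linked} if
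\[
\mu_r<T(q')^{-c}\qquad\text{and}\qquad\mu_q<T(r')^{-c}.
\]
If they are not $T$-linked, then Lemma~\ref{lem:grid}, with $q$ and $r$ in the appropriate order, gives
\begin{equation}\label{eq:unlinked}
\lambda(E_q\cap E_r)\leq\theta\mu_q\mu_r,\qquad
\theta=\begin{cases}2C&\text{under \eqref{eq:A}},\\ (1+CT^{-1/m})^m&\text{under \eqref{eq:B}}.\end{cases}
\end{equation}
The key lemma disposes of the linked pairs.

\begin{lemma}\label{lem:key}
There are $\beta=\beta(c)\in(0,1)$ and $X_0=X_0(c,C)$ with the following property. Let $X\geq X_0$ and $T=\exp((\log X)^\beta)$. Let $\calQ\subseteq\NN$ be finite, and let $A_q$ $(q\in\calQ)$ be Borel sets of positive measure that satisfy \eqref{eq:A}, with $\sum_{q\in\calQ}\mu_q\leq X$. Then there are Borel sets $E_q'\subseteq E_q$ such that
\[
\sum_{q\in\calQ}\lambda(E_q\setminus E_q')\leq\frac1T\sum_{q\in\calQ}\mu_q,
\]
and $E_q'\cap E_r'=\emptyset$ whenever $q$ and $r$ are $T$-linked and $q'r'>X^{1/4}$.
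\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}, assuming Lemma~\ref{lem:key}]
The set $E_\bq=\{\alpha:\bq\alpha\in A_\bq\}$ has measure $\lambda(A_\bq)$, so the Borel--Cantelli lemma settles the convergence case. Assume divergence, discard the null targets, and list the remaining vectors $\bq$ in order of nondecreasing norm. Let $F_M$ be the sum of the indicator functions of the first $M$ sets $E_\bq$, and let $\Psi_M=\int F_M$. Take $M$ large, put $X=\Psi_M$, and define $T$ as in Lemma~\ref{lem:key}.

\emph{The second moment.} Each $\bq$ is uniquely $q\bv$ with $q\in\NN$ and $\bv$ primitive. For each $\bv$, apply Lemma~\ref{lem:key} to those of the first $M$ targets that have the form $A_{q\bv}$. Pulling back by the measure-preserving map $\alpha\mapsto\bv\alpha$ gives sets $E_\bq'\subseteq E_\bq$. Divide the first $M$ vectors into two classes according to the sign of their first nonzero entry. Let $F_\pm'$ be the sum of the indicators of the $E_\bq'$ in a class, and $\Psi_\pm$ the sum of the $\lambda(A_\bq)$ in that class. Then
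\begin{equation}\label{eq:first}
\int F_\pm'\geq(1-1/T)\Psi_\pm,\qquad\int|F_M-F_+'-F_-'|\leq X/T.
\end{equation}

Two vectors $\bq,\tilde\bq$ of the same class with different $\bv$ are linearly independent. The homomorphism $\alpha\mapsto(\bq\alpha,\tilde\bq\alpha)$ is then onto $\TT^{2m}$, so $E_\bq$ and $E_{\tilde\bq}$ are independent. Pairs $q\bv,r\bv$ with $q'r'>X^{1/4}$ are covered by \eqref{eq:unlinked} or by the disjointness in Lemma~\ref{lem:key}. Finally, for each $q$ at most $X^{1/2}$ numbers $r=qr'/q'$ have $q'r'\leq X^{1/4}$. Therefore
\begin{equation}\label{eq:second}
\int(F_\pm')^2\leq\theta\Psi_\pm^2+X^{1/2}\Psi_\pm.
\end{equation}

\emph{Full measure.} As in~\cite{BHV}, we combine the second moment with equidistribution. By \eqref{eq:second}, the functions $f_M=(F_+'+F_-')/\Psi_M$ are bounded in $L^2$. The Fourier coefficients of the indicator of $E_\bq$ vanish except at the matrices $(q_i\xi_j)_{i,j}$ with $\xi\in\ZZ^m$. A given nonzero matrix has this form for only finitely many $\bq$. So each Fourier coefficient of $F_M/\Psi_M$ at a nonzero frequency tends to $0$, while the mean is $1$. By \eqref{eq:first} and the $L^2$ bound, $f_M\to1$ weakly in $L^2$. If $U_k$ is the set of points lying in at most $k$ of the sets $E_\bq$, then
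\[
\lambda(U_k)=\lim_{M\to\infty}\int_{U_k}f_M\leq\lim_{M\to\infty}\frac k{\Psi_M}=0.
\]
This proves the dichotomy.

\emph{The counting formula.} Under \eqref{eq:B}, the bounds \eqref{eq:first} and \eqref{eq:second} give
\[
\int(F_\pm'-\Psi_\pm)^2\leq(\theta-1+2/T)X^2+X^{3/2}\ll X^2T^{-1/m}.
\]
Put $\kappa=\beta/2$ and $g(X)=\exp(-(\log X)^\kappa)$. It follows that
\[
\int|F_M-\Psi_M|\ll XT^{-1/(2m)}\ll\Psi_M\,g(\Psi_M)^3.
\]
Take $X_1$ large, let $X_{j+1}=X_j(1+g(X_j))$, and let $M_j$ be the least index with $\Psi_{M_j}\geq X_j$. Then $X_j\to\infty$ and $\Psi_{M_j}\leq X_j+1$. The set where $|F_{M_j}-\Psi_{M_j}|>X_jg(X_j)$ has measure $O(g(X_j)^2)$. Each interval $[2^k,2^{k+1})$ contains $O(1/g(2^k))$ of the $X_j$, and $\sum_kg(2^k)<\infty$, so these measures are summable. Hence almost everywhere $F_{M_j}=X_j+O(X_jg(X_j))$. Since $F_M$ and $\Psi_M$ are nondecreasing in $M$, we conclude that $F_M=\Psi_M+O(\Psi_Mg(\Psi_M))$ for all large $M$.
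\end{proof}

\section{Entropy estimates and a bound for matchings}\label{sec:entropy}

In this section, implied constants depend only on $c$. Let $\calQ\subseteq\NN$ be finite, let $N$ be a common multiple of its elements, and let $Y$ be a coset of $G_N$. Put
\[
\calV=\{(q,x)\in\calQ\times Y:x\in E_q\}.
\]
A \emph{matching} is a set $\calM\subseteq\calV$ with a partition into two-element sets of the form $\{(q,x),(r,x)\}$. The two elements are called \emph{partners}.

\begin{proposition}\label{prop:matching}
There is $D=D(c)\geq1$ with the following property. Let $B\geq3$, $\Lambda\geq1$ and $J\in\NN$, and let $\calM$ be a nonempty matching. Suppose that
\begin{enumerate}
\item[\textup{(i)}] $B<\ell(q,r)\leq2B$ and $\omega_r(q')\leq\Lambda(q')^{-c}$ for every ordered pair of partners $(q,x),(r,x)$;
\item[\textup{(ii)}] if $J\geq2$, then $\omega_q(a)\leq\Lambda a^{-c}$ for all $q\in\calQ$ and all $a\leq e^{2BJ}$;
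\item[\textup{(iii)}] $\#\calQ\leq e^{24BJ}$.
\end{enumerate}
Then
\[
B\ll(\log Z)^D,\qquad\text{where}\qquad Z=B\Lambda\,\frac{\#\calV}{\#\calM}.
\]
\end{proposition}

We keep these hypotheses throughout the section, and write $c=1+4\eps$. Shannon entropy is denoted by $H$. We use the chain rule, the fact that conditioning does not increase entropy, and Gibbs' inequality
\begin{equation}\label{eq:gibbs}
H(U)\leq\EE\log\frac1{w(U)}+\log\sum_uw(u),
\end{equation}
valid for a discrete random variable $U$ and positive summable weights $w$.

\subsection{The random walk}

Fix a base point $y_*\in Y$. By the Chinese Remainder Theorem and base-$p$ expansion, each $x\in Y$ has a unique representation
\[
x=y_*+\sum_{\rho}\frac{d_\rho}{\rho}\pmod{\ZZ^m}.
\]
Here $\rho=p^v$ runs over all prime powers dividing $N$, with $v\geq1$, and $d_\rho\in\{0,\dots,p-1\}^m$. We call $d_\rho$ the \emph{digit} of $x$ at $\rho$. A uniformly random point of $Y$ has independent uniform digits. For $q\mid N$, two points are congruent modulo $G_q$ exactly when their digits agree at all $\rho\nmid q$.

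Let $s_0=(q_0,x_0)$ be uniform on $\calM$. Let $z_{i,k}$ $(i\geq0,\ k\geq1)$ be uniform points of $Y$, independent of each other and of $s_0$. Given $s_i=(q_i,x_i)\in\calM$, define $s_{i+1}$ as follows.
\begin{enumerate}
\item Form $y_{i,k}$ from $x_i$ by replacing its digits at all $\rho\mid q_i$ with those of $z_{i,k}$. These points are independent and uniform on $x_i+G_{q_i}$.
\item Let $k_i$ be the least $k$ with $(q_i,y_{i,k})\in\calM$, and put $x_{i+1}=y_{i,k_i}$. Since $s_i\in\calM$, this index is almost surely finite.
\item Let $s_{i+1}=(q_{i+1},x_{i+1})$ be the partner of $(q_i,x_{i+1})$.
\end{enumerate}
In particular $B<\ell(q_i,q_{i+1})\leq2B$.

The set $\calV$ is partitioned into \emph{cells} $\{q\}\times(x+G_q)$. A step of the walk chooses a uniform element of $\calM$ in the current cell and then applies an involution of $\calM$. Both operations preserve the uniform measure, so $(s_i)$ is a stationary Markov chain. Summing over the cells $I$ that meet $\calM$, we also find
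\begin{equation}\label{eq:wait}
\EE k_i=\sum_I\frac{\#(I\cap\calM)}{\#\calM}\cdot\frac{\#I}{\#(I\cap\calM)}\leq\frac{\#\calV}{\#\calM}\leq Z.
\end{equation}

For a time $t\geq1$, put $L_i=\lcm(q_i,\dots,q_t)$ for $0\leq i\leq t$, and define the integers
\[
a_i=\frac{L_i}{L_{i+1}}\quad(0\leq i<t),\qquad a=\prod_{i<t}a_i=\frac{L_0}{q_t},\qquad b=\frac{L_0}{q_0}.
\]
Since $a_i$ divides $q_i/\gcd(q_i,q_{i+1})$, we have $a\leq e^{2Bt}$. By stationarity, $\log a$ and $\log b$ have the same mean, which we denote by
\[
\Delta(t)=\EE\log a=\EE\log b.
\]
For $t=1$ we have $\log(ab)=\ell(q_0,q_1)$, so
\begin{equation}\label{eq:start}
\Delta(1)>B/2.
\end{equation}
Let $k_i^*=k_i$ if $a_i>1$, and $k_i^*=0$ otherwise. The \emph{record} of the time interval $[0,t]$ is
\[
\calR=\bigl(q_t,\ (a_i,k_i^*)_{0\leq i<t}\bigr).
\]
It has finite entropy, by \eqref{eq:gibbs} and \eqref{eq:wait}.

\subsection{A lower bound for the entropy}

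\begin{lemma}\label{lem:lower}
For $1\leq t\leq J$ we have $H(\calR\mid s_0)\geq c\Delta(t)-\log\Lambda$.
\end{lemma}

\begin{proof}
Condition on $s_0$, and fix a value $R$ that the record takes with positive probability. This value prescribes $q_t$, all the $L_i$, and the index $k_i$ whenever $a_i>1$. With these prescribed numbers, define a random point $y^R\in Y$ whose digit at $\rho$ is that of
\[
\begin{cases}
x_0&\text{if }\rho\nmid L_0,\\
z_{i,k_i}&\text{if }\rho\mid L_i\text{ and }\rho\nmid L_{i+1},\text{ where }0\leq i<t,\\
z_{0,1}&\text{if }\rho\mid q_t.
\end{cases}
\]
Exactly one case applies to each $\rho$, and in the middle case $a_i>1$. The indices are fixed by $R$, and we have not conditioned on the $z_{i,k}$. Hence $y^R$ is uniform on $x_0+G_{L_0}$, where $L_0=aq_t$.

Suppose that $\calR=R$. A digit at $\rho\nmid L_0$ is not replaced in the first $t$ steps. If $\rho\mid L_i$ and $\rho\nmid L_{i+1}$, then the prime power $\rho$ divides $q_i$ and none of $q_{i+1},\dots,q_t$, so its digit was last replaced using $z_{i,k_i}$. Thus $y^R\equiv x_t\pmod{G_{q_t}}$. Since $x_t\in E_{q_t}$, we get $y^R\in E_{q_t}$. By Lemma~\ref{lem:grid},
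\[
\PP(\calR=R\mid s_0)\leq\PP(y^R\in E_{q_t}\mid s_0)\leq\omega_{q_t}(a)\leq\Lambda a^{-c}.
\]
For $t=1$ the last inequality is hypothesis (i), because $a=q_0/\gcd(q_0,q_1)$. For $2\leq t\leq J$ it is hypothesis (ii). Now take logarithms and average over $(s_0,\calR)$.
\end{proof}

\subsection{An upper bound for the entropy}

We first show that the exponent of any one prime in $a$ grows sublinearly in $t$. The spectral inequality in the proof is the statement that the real line has Markov type~$2$, due to Ball~\cite{Ball}.

\begin{lemma}\label{lem:prime}
For every prime $p$ and every $t\geq1$, we have $\EE v_p(a)\ll Bt^{2/3}$, where $v_p$ is the $p$-adic valuation.
\end{lemma}

\begin{proof}
On $L^2(\calM)$ with the uniform probability measure, let $\Pi$ be the orthogonal projection onto the functions that are constant on each cell. Let $S$ be composition with the partner involution. The transition operator is $\Pi S$. The function $f(q,x)=v_p(q)$ satisfies $\Pi f=f$, so $(\Pi S)^hf=P^hf$, where $P=\Pi S\Pi$ is a self-adjoint contraction. Since $1-u^h\leq h(1-u)$ for $u\in[-1,1]$, and one step changes $f$ by at most $2B/\log2<3B$,
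\[
\EE(f(s_h)-f(s_0))^2=2\langle f,f-P^hf\rangle\leq2h\langle f,f-Pf\rangle=h\,\EE(f(s_1)-f(s_0))^2\leq9B^2h.
\]
For any $h\in\NN$ we have
\[
v_p(a)=\max_{0\leq i\leq t}f(s_i)-f(s_t)\leq6Bh+2\sum_{1\leq j\leq t/h}|f(s_{jh})-f(s_{(j-1)h})|.
\]
The mean of the right-hand side is at most $6B(h+t/\sqrt h)$. Take $h=\lceil t^{2/3}\rceil$.
\end{proof}

Put $\eta=\eps/18$ and
\[
\mathcal E(t)=\min\{\log Z,\ Zt^{-\eta}\}.
\]
Since $Z\geq3$, we have $t\mathcal E(t)\geq\log Z\geq\log\Lambda$ and $\mathcal E(t)\geq t^{-1/2}$.

\begin{lemma}\label{lem:leaving}
For every $t\geq1$,
\[
\sum_{0\leq i<t}H(a_i,k_i^*)\leq(1+2\eps)\Delta(t)+O(t\mathcal E(t)).
\]
\end{lemma}

\begin{proof}
Let $u\geq1$. Apply \eqref{eq:gibbs} with $w(1,0)=1$ and $w(d,k)=u^{-1}d^{-1-\eps}k^{-2}$ for $d\geq2$, $k\geq1$. These weights sum to $1+O(1/u)$. Using $\log k\leq\log u+k/u$ and \eqref{eq:wait}, we obtain
\[
H(a_i,k_i^*)\leq(1+\eps)\EE\log a_i+3(\log u)\PP(a_i>1)+O(Z/u).
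\]
Hence
\begin{equation}\label{eq:u}
\sum_{i<t}H(a_i,k_i^*)\leq(1+\eps)\Delta(t)+3(\log u)\,\EE\#\{i:a_i>1\}+O(tZ/u).
\end{equation}
With $u=Z$, the last two terms are $O(t\log Z)$. This proves the lemma when $\mathcal E(t)=\log Z$, and in particular for $t=1$.

For $t\geq2$, take instead $u=t^\eta$. The number of $i$ with $a_i>1$ is at most the number of prime factors of $a$ counted with multiplicity, so
\[
\#\{i:a_i>1\}\leq\frac{6\log a}{\log t}+\sum_{p\leq t^{1/6}}v_p(a).
\]
By Lemma~\ref{lem:prime}, the last two terms of \eqref{eq:u} are then at most
\[
\eps\Delta(t)+O(Bt^{5/6}\log t+Zt^{1-\eta})=\eps\Delta(t)+O(Zt^{1-\eta}).\qedhere
\]
\end{proof}

The next lemma is the step in which the entering factors are recovered from the leaving ones.

\begin{lemma}\label{lem:upper}
For all $t,K\in\NN$,
\[
H(\calR\mid s_0)\leq(1+3\eps)\Delta(t)+\frac1KH(q_{Kt}\mid q_0)+O\bigl(K^{2/\eps}+t\mathcal E(t)\bigr).
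\]
\end{lemma}

\begin{proof}
For $1\leq j\leq K$, let $\calR^{(j)}$, $a^{(j)}$ and $b^{(j)}$ be the analogues of $\calR$, $a$ and $b$ for the time interval $[(j-1)t,jt]$. Conditioning additionally on $s_{(j-1)t}$, and using the Markov property and stationarity, gives
\[
H(\calR^{(j)}\mid s_0,\calR^{(1)},\dots,\calR^{(j-1)})\geq H(\calR^{(j)}\mid s_{(j-1)t})=H(\calR\mid s_0).
\]
By the chain rule,
\[
K\,H(\calR\mid s_0)\leq H(\calR^{(1)},\dots,\calR^{(K)}\mid s_0).
\]

We reveal the $K$ records in three stages. First reveal all the pairs $(a_i,k_i^*)$ in all $K$ intervals. These determine the $a^{(j)}$. Next reveal $q_{Kt}$. Since $q_{jt}=q_{(j-1)t}b^{(j)}/a^{(j)}$, we now know the integer
\[
b^{(1)}\cdots b^{(K)}=\frac{q_{Kt}}{q_0}\,a^{(1)}\cdots a^{(K)}.
\]
Finally reveal which ordered factorization of this integer is $(b^{(1)},\dots,b^{(K)})$. This determines every $q_{jt}$, and so all the records. If $\tau_K$ counts ordered factorizations into $K$ positive integers, we conclude that
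\begin{equation}\label{eq:stages}
K\,H(\calR\mid s_0)\leq K\sum_{i<t}H(a_i,k_i^*)+H(q_{Kt}\mid q_0)+\EE\log\tau_K(b^{(1)}\cdots b^{(K)}).
\end{equation}

For $p\geq K^{1/\eps}$ we have $\tau_K(p^v)\leq K^v\leq p^{\eps v}$. For the other primes we use
\[
\tau_K(p^v)\leq(v+1)^K\leq(2K/\eps)^Kp^{\eps v},
\]
which follows from $2^{\eps v/K}\geq1+\eps v/(2K)\geq(v+1)\eps/(2K)$. By multiplicativity,
\[
\log\tau_K(d)\leq\eps\log d+K^{1+1/\eps}\log(2K/\eps)\qquad(d\in\NN).
\]
So the last term of \eqref{eq:stages} is at most $\eps K\Delta(t)+O(K^{1+2/\eps})$. Divide by $K$ and apply Lemma~\ref{lem:leaving}.
\end{proof}

\subsection{Iteration over time scales}

\begin{proof}[Proof of Proposition~\ref{prop:matching}]
For any time $t$ we have $q_t=q_0b/a$. Applying \eqref{eq:gibbs} to $a$ and to $b$ with the weights $w(d)=d^{-2}$ gives $H(q_t\mid q_0)\leq4\Delta(t)+2\log\zeta(2)$. Hypothesis (iii) gives $H(q_t\mid q_0)\leq24BJ$. We use both bounds at time $Kt$.

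Write $\sigma(t)=\Delta(t)/t$. Since $c=1+4\eps$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} yield a constant $C_1=C_1(c)\geq2$ such that
\begin{equation}\label{eq:recursion}
\sigma(t)\leq C_1\left(\min\Bigl\{\sigma(Kt),\frac{BJ}{Kt}\Bigr\}+\frac{K^{2/\eps}}t+\mathcal E(t)\right)
\qquad(1\leq t\leq J,\ K\in\NN).
\end{equation}
Put $C_2=(4C_1)^{8/\eps}$, and define
\[
t_0=1,\qquad K_j=\lceil C_2t_j^{\eps/8}\rceil,\qquad t_{j+1}=K_jt_j.
\]
Then $t_j\geq C_2^j$, and hence $K_j\geq(4C_1)^{j+1}$. Also, for $K=K_j$ and for $K=K_j^2$,
\[
K^{2/\eps}/t_j\ll t_j^{-1/2}\leq\mathcal E(t_j).
\]

Let $h$ be the largest index with $t_h\leq J$. For $j<h$, apply \eqref{eq:recursion} with $t=t_j$ and $K=K_j$, using the first entry of the minimum. For $t=t_h$, take $K=K_h^2$ and use the second entry. It is less than $B/K_h$, because $J<K_ht_h$. Together with \eqref{eq:start}, these inequalities give
\[
\frac B2<\sigma(1)\leq\frac{C_1^{h+1}B}{K_h}+O\Bigl(\sum_{j\leq h}C_1^j\mathcal E(t_j)\Bigr).
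\]
The first term on the right is at most $B/4$. Therefore
\begin{equation}\label{eq:Bsum}
B\ll\sum_{j\geq0}C_1^j\min\{\log Z,\ Zt_j^{-\eta}\}.
\end{equation}

We have $\log t_1\geq2$ and $\log t_{j+1}\geq(1+\eps/8)\log t_j$. With $D=1+\log C_1/\log(1+\eps/8)$, it follows that $C_1^j\leq(\log t_j)^{D-1}$ for $j\geq1$. The geometric sum of $C_1^j$ over the indices with $t_j\leq Z^{2/\eta}$ is thus $O((\log Z)^{D-1})$, and these indices contribute $O((\log Z)^D)$ to \eqref{eq:Bsum}. The other indices contribute at most
\[
\sum_{j\geq1}(\log t_j)^{D-1}t_j^{-\eta/2}\ll1.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}

Let $\beta=1/(4D)$, with $D$ as in Proposition~\ref{prop:matching}, and write $\Psi=\sum_{q\in\calQ}\mu_q$. We make two deletions, each of total measure at most $\Psi/(2T)$ when $X_0$ is large enough.

\subsection{Targets of very different measures}

Call $r\in\calQ$ \emph{light} if some $q\in\calQ$ has $q'r'>X^{1/4}$ and $\mu_r<(q'r')^{-4}\mu_q$. For light $r$, put $E_r'=\emptyset$. Since $q$, $q'$ and $r'$ determine $r$, the measure deleted is at most
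\[
\sum_{q\in\calQ}\mu_q\sum_{\substack{a,b\in\NN\\ab>X^{1/4}}}(ab)^{-4}\leq\zeta(2)^2X^{-1/2}\Psi\leq\frac\Psi{2T}.
\]
If $q'r'>X^{1/4}$ and neither $q$ nor $r$ is light, then
\begin{equation}\label{eq:balanced}
|\log\mu_q-\log\mu_r|\leq4\ell(q,r).
\end{equation}

\subsection{The remaining linked pairs}

Let $B$ run through the numbers $2^{i-2}\log X$ with $i\geq0$. For $j\geq0$, put
\[
\calQ_{B,j}=\{q\in\calQ:e^{-8B(j+2)}<\mu_q\leq e^{-8Bj}\}.
\]
For $x\in\TT^m$, form the graph on $\{q\in\calQ_{B,j}:x\in E_q\}$ whose edges are the $T$-linked pairs with $B<\ell(q,r)\leq2B$. Choose a maximal collection of disjoint edges, by a rule that depends only on the graph. Let $U_{q,B,j}$ be the set of $x$ for which $q$ lies on a chosen edge. It is a finite Boolean combination of the sets $E_r$, and so is Borel. For $q$ that is not light, define
\[
E_q'=E_q\setminus\bigcup_{B,j}U_{q,B,j}.
\]

\emph{Disjointness.} Let $q$ and $r$ be $T$-linked and not light, with $q'r'>X^{1/4}$. Choose $B$ with $B<\ell(q,r)\leq2B$. By \eqref{eq:balanced}, the numbers $\log\mu_q$ and $\log\mu_r$ differ by at most $8B$, so $q$ and $r$ lie in a common $\calQ_{B,j}$. At every $x\in E_q\cap E_r$ they are joined by an edge. By maximality, one of them lies on a chosen edge. Hence $E_q'\cap E_r'=\emptyset$.

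\emph{The measure deleted.} Fix $B$, $j$ and a coset $Y$ of $G_N$, where $N=\lcm\calQ$. The chosen edges at the points of $Y$ form a matching in the sense of Section~\ref{sec:entropy}, with $\calQ_{B,j}$ as the set of denominators. We check the hypotheses of Proposition~\ref{prop:matching} with $\Lambda=2CT$ and $J=j+1$.
\begin{enumerate}
\item[(i)] Partners are $T$-linked, so \eqref{eq:A} gives $\omega_r(q')\leq C(T+1)(q')^{-c}\leq\Lambda(q')^{-c}$.
\item[(ii)] If $j\geq1$ and $a\leq e^{2BJ}$, then $a^c\leq e^{4B(j+1)}\leq e^{8Bj}$. So $\mu_q\leq a^{-c}$ for $q\in\calQ_{B,j}$, and \eqref{eq:A} gives $\omega_q(a)\leq2Ca^{-c}$.
\item[(iii)] Since $\Psi\leq X\leq e^{4B}$, we have $\#\calQ_{B,j}\leq Xe^{8B(j+2)}\leq e^{24BJ}$.
\end{enumerate}
If the matching is nonempty, the proposition gives $\log Z\gg B^{1/D}=B^{4\beta}$, and so $\log Z\geq B^{2\beta}$ for large $X_0$. In all cases, therefore,
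\[
\sum_{q\in\calQ_{B,j}}\#(U_{q,B,j}\cap Y)\leq B\Lambda e^{-B^{2\beta}}\sum_{q\in\calQ_{B,j}}\#(E_q\cap Y).
\]
Put $Y=y+G_N$ and integrate over $y\in\TT^m$. For fixed $B$, each $q$ belongs to at most two of the sets $\calQ_{B,j}$. Hence
\[
\sum_{B,j}\sum_{q\in\calQ_{B,j}}\lambda(U_{q,B,j})\leq4CT\Psi\sum_BBe^{-B^{2\beta}}\leq\frac\Psi{2T}.
\]
The last inequality holds for large $X_0$, because $B$ runs through a geometric progression starting at $\frac14\log X$, while $T^2=\exp(2(\log X)^\beta)$. This proves Lemma~\ref{lem:key}, and with it Theorems~\ref{thm:general} and~\ref{thm:main}.\qed

\section{The critical dimension}

\subsection{Proof of Theorem~\ref{thm:counter}}

We run a Duffin--Schaeffer construction~\cite{DS} in the first coordinate. Thin rectangles are used for a related purpose in \cite[Theorem~2]{HRmult}. Here the overlaps must have a high enough multiplicity to survive a strong restriction on the second coordinate.

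\emph{A set of divisors.} Let $k$ be a large integer, let $P$ be the product of the primes in $(k,e^k]$, and let $\calD$ be the set of divisors of $P$ with exactly $k$ prime factors. Each $d\in\calD$ satisfies $k^k<d\leq e^{k^2}$. By Mertens' theorem, $\sum_{p\mid P}1/p=\log k-\log\log k+O(1)$. In particular,
\[
0<\Sigma:=\sum_{d\in\calD}\frac1d\leq\frac{(\log k)^k}{k!}\leq1.
\]
Let $u$ be a uniform residue modulo $P$, and let $f(u)=\#\{d\in\calD:d\mid u\}$. Then $\EE f(u)=\Sigma$.

Condition on $d\mid u$, where $d\in\calD$. The events $p\mid u$ for $p\mid P/d$ are independent, and their probabilities sum to $(1+o(1))\log k$. By Chebyshev's inequality, at least $L=\lfloor\frac12\log k\rfloor$ of them occur, except with probability $O(1/\log k)$. When they do,
\[
f(u)\geq\binom{k+L}L\geq(k/L)^L\geq R:=\exp\bigl(\tfrac13(\log k)^2\bigr).
\]
Thus
\begin{equation}\label{eq:multiplicity}
\PP(f(u)\geq R)\leq\frac\Sigma R,\qquad\sum_{d\in\calD}\PP\bigl(d\mid u,\ f(u)<R\bigr)\ll\frac\Sigma{\log k}.
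\end{equation}

\emph{The set of shifts.} Let $h(\delta)=\exp(-\frac1{16}(\log\log(1/\delta))^2)$. Choose large integers $k_1<k_2<\cdots$ inductively, and put
\[
\delta_j=e^{-k_j^2},\qquad h_j=h(\delta_j)=\exp\bigl(-\tfrac14(\log k_j)^2\bigr),\qquad\Gamma_j=\{0\}\times(\delta_j\ZZ\cap[0,h_j]).
\]
We require $k_j\geq e^{j^2}$ and $k_j\geq\sum_{i<j}\#\Gamma_i$. The set $\Gamma=\bigcup_j\Gamma_j$ is countable and compact. For each $j$, it is covered by the segment $\{0\}\times[0,h_j]$ and at most $k_j$ further points. Since $\log(k_j+1)/\log(1/h_j)\to0$, its lower box dimension is zero.

For small $\delta$, the function $h(\delta)$ is increasing and $h(\delta)/\delta$ is decreasing. Also $\sum_{i<j}\#\Gamma_i\ll h_{j-1}/\delta_{j-1}$. So for $\delta_j\leq\delta<\delta_{j-1}$,
\[
V_\Gamma(\delta)\ll\delta h_j+\delta^2\frac{h_{j-1}}{\delta_{j-1}}\ll\delta h(\delta).
\]

\emph{The approximating function.} Fix $j$, and use the notation above with $k=k_j$. For a multiple $N$ of $P$, call $\{N/d:d\in\calD\}$ a \emph{block}, and set $\psi(N/d)=1/(2d)$ on it. Since $1/d\geq\delta_j$, the neighbourhood of $\Gamma_j$ of radius $1/(2d)$ has area at least $h_j/d$. So a block contributes at least $h_j\Sigma$ to $\sum V_\Gamma(\psi(q))$.

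For uniform $\alpha\in\TT^2$, let $u$ be the nearest integer to $N\alpha_1$. It is uniform modulo $P$ and independent of $\alpha_2$. Suppose that $q=N/d$ and $q\alpha\in\Gamma(\psi(q))$. Then $\|q\alpha_1\|<1/(2d)$, so $d\mid u$. Moreover $q\alpha_2$ lies in a set, depending only on $d$, of measure at most $h_j+(k_j+1)/d\leq2h_j$. By \eqref{eq:multiplicity}, the set of $\alpha$ that have a solution in the block has measure at most
\[
\frac\Sigma R+2h_j\sum_{d\in\calD}\PP\bigl(d\mid u,\ f(u)<R\bigr)\ll\frac{h_j\Sigma}{\log k_j}.
\]

At stage $j$, use $\lceil1/(h_j\Sigma)\rceil$ blocks, choosing each $N$ so large that its block lies beyond all earlier ones. Put $\psi=0$ outside the blocks. Each stage contributes at least $1$ to $\sum V_\Gamma(\psi(q))$, so this series diverges. The set of $\alpha$ with a solution at stage $j$ has measure $O(1/\log k_j)=O(j^{-2})$. Each stage is finite, so the Borel--Cantelli lemma gives $\lambda(W^\Gamma(\psi))=0$.\qed

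\subsection{Proof of Theorem~\ref{thm:curved}}

We verify \eqref{eq:A} by the standard smoothing argument for lattice points near a hypersurface. Constants may depend on $S$ and $\Gamma$. Let $\nu$ be surface measure on $S$, multiplied by a nonnegative smooth function of compact support that equals $1$ near $\Gamma$. There are $\eta>0$ and $\tau\geq0$ such that
\begin{equation}\label{eq:decay}
|\widehat\nu(a\xi)|\ll a^{-\eta}|\xi|^\tau\qquad(a\in\NN,\ \xi\in\ZZ^m\setminus\{0\}).
\end{equation}
Indeed, on a hypersurface of finite type, every measure with a smooth compactly supported density satisfies $|\widehat\nu(\xi)|\ll|\xi|^{-\eta}$ for some $\eta>0$ \cite[Chapter~VIII, \S3.2, Theorem~2]{Stein}. On a line of slope $\vartheta$, integration by parts gives $|\widehat\nu(a\xi)|\ll a^{-1}|\xi_1+\vartheta\xi_2|^{-1}$, and the hypothesis on $\vartheta$ gives $|\xi_1+\vartheta\xi_2|\gg|\xi|^{-\tau}$ for some $\tau$.

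Fix a Schwartz function $g\geq0$ with $g(x)\geq1$ for $|x|\leq2$ and $\widehat g(\xi)=0$ for $|\xi|>1$. For $0<\delta\leq1$, define a function on $\TT^m$ by
\[
f(x)=\delta^{1-m}\sum_{u\in\ZZ^m}\int g\Bigl(\frac{x+u-y}\delta\Bigr)\,d\nu(y).
\]
Its Fourier coefficients are $\widehat f(\xi)=\delta\,\widehat g(\delta\xi)\widehat\nu(\xi)$. A ball of radius $\delta$ centred on $\Gamma$ has $\nu$-measure $\gg\delta^{m-1}$, so $f\gg1$ on $\Gamma(\delta)$. Averaging $f$ over a coset of $G_a$ leaves only the frequencies in $a\ZZ^m$. By \eqref{eq:decay},
\[
\omega_{\Gamma(\delta)}(a)\ll\sum_{\xi\in\ZZ^m}|\widehat f(a\xi)|\ll\delta\bigl(1+a^{-\eta}(a\delta)^{-m-\tau}\bigr).
\]
Put $c=1+\eta/(m+\tau)$. The right-hand side is $O(\delta)$ for $\delta\geq a^{-c}$. Since $\Gamma(\delta)$ increases with $\delta$, we obtain
\[
\omega_{\Gamma(\delta)}(a)\ll\delta+a^{-c}\qquad(0<\delta\leq1).
\]

Finally, $V_\Gamma(\delta)\ll\int f\ll\delta$. In the other direction, the image of $\nu$ in $\TT^m$ gives measure $O(\delta^{m-1})$ to each ball of radius $2\delta$, and $\nu(\Gamma)>0$. A maximal $2\delta$-separated subset of $\Gamma$ modulo $\ZZ^m$ therefore has $\gg\delta^{1-m}$ points, whence $V_\Gamma(\delta)\gg\delta$. For $\delta>1$ we have $\Gamma(\delta)=\TT^m$. So $V_\Gamma(\delta)\asymp\min\{1,\delta\}$, and all the sets $\Gamma(\delta)$ satisfy \eqref{eq:A} with a common constant. Theorem~\ref{thm:general} now applies.\qed

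\end{document}
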